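# The optimal adaptive rate for multi-source transfer classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner receives samples from a target distribution and from $N$ sources. All of them share an optimal classifier, but the sources differ in quality and the learner is not told which is which. Hanneke and Kpotufe found the minimax rate when the qualities are known, and showed that it cannot always be attained when they are not. The best rate that can be attained has remained open. We determine it, up to logarithmic factors, for every VC class, every Bernstein noise exponent, every number of sources, all sample sizes and every profile of transfer exponents $\rho_t\ge1$. One learner attains it in all cases, without knowing the noise exponent or the profile. The rate has four regimes. In one of them its exponents solve the delay equation $v(j+s)=v(j)/2$. As consequences, we find the number of sources at which adaptation stops being free, and a sharp threshold for consistency.

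## 1. Introduction

Chen and Feng [2] write the target guarantee of a reweighted classifier as a composition. A statistical *budget* bounds the excess risk on the training distribution, and a *conversion curve* turns that budget into target excess risk. For one source and a tilted-boundary model, they attain the minimax rate up to a logarithm without knowing the quality of the source. We solve the corresponding problem for arbitrary VC classes and arbitrarily many sources, in the multi-source model of Hanneke and Kpotufe [4].

**Best previous results.** Suppose there are $N$ sources with $n$ observations each, and let $\beta\in[0,1]$ be the Bernstein noise exponent.

- For one source, adaptation is free up to logarithms, for transfer exponents [3] and for general moduli of transfer [5].
- For many sources, Hanneke and Kpotufe [4] determined the *oracle* rate, which allows the learner to know the quality of each source. They attained it adaptively when $\beta=1$, and also when a ranking of the sources is given. For $\beta<1$ and $n<2/\beta-1$, they showed that an adaptive learner can be held to the target-only rate.
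- Hanneke and Xu [6] extended the failure of adaptation to arbitrarily large $n$, using super-exponentially many sources. They also began the study of the optimal adaptive rate, with a construction at $\beta=0$ in which no adaptive learner beats pooling.
- Adaptation was therefore known to be possible for $N=\mathrm{polylog}(n)$, while impossibility for large $n$ required $N$ at least exponential in $n$. Chakraborty and Maity [1] point out this gap and study the cost of adaptation in a different, parametric model.

**What is new.** Theorem 1 gives the optimal adaptive rate by an explicit formula, including its dependence on the VC dimension $d$. The lower bound holds even for learners that know everything except the order of the sources. The upper bound is attained by a learner that knows only the class. That learner reweights the sources with weights 0 and 1 that depend on the two classifiers being compared. For $\beta<1$ the formula has the following consequences.

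1. With comparable source and target sample sizes, adaptation is free up to logarithms if and only if $N\le d\cdot\mathrm{polylog}$. This closes the gap above.
2. The no-free-lunch theorem of [4] holds for every fixed $n$, with a sharp polynomial threshold. For example, let $\frac12\le\beta<1$, fix the sample sizes, and let $N^\kappa$ of the $N$ sources be as informative as the target. Consistency as $N\to\infty$ is possible if and only if $\kappa>(1-\beta)^n/(2-\beta)$.

The use of confidence sets follows [3–5]. Hiding good sources among randomly placed noisy ones follows [4], and our $\chi^2$ calculations use Ingster's method [8]. The main new ingredients are tests stratified by disagreement counts, a hierarchy of decoy sources that conceal one another, and a maximum principle showing that the two match.

## 2. Model and results

### 2.1 The model

Let $\mathcal H$ be a class of $\{\pm1\}$-valued functions with $|\mathcal H|\ge3$ and VC dimension $d<\infty$, under the usual measurability conventions. We observe independent labeled samples: $n_0\ge0$ points from the target $P_0$, and $n_t=n\ge1$ points from each source $P_t$, $t\in[N]$. Corollary 5 treats unequal sizes. Put
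$$T=Nn+n_0,\qquad L=3+\log T .$$
All proofs remain valid for any larger $L$.

Fix $\beta\in[0,1]$ and $B\ge2$, and write $\mathrm{err}_t$ for the classification error under $P_t$. We assume:

**(A1)** Some $h^*\in\mathcal H$ minimizes $\mathrm{err}_t$ over $\mathcal H$ for every $t\ge0$. Write $\mathcal E_t(h)=\mathrm{err}_t(h)-\mathrm{err}_t(h^*)$.

**(A2)** $P_t(h\ne h^*)\le B\,\mathcal E_t(h)^\beta$ for all $h\in\mathcal H$ and $t\ge0$. This is vacuous for $\beta=0$.

**(A3)** $\mathcal E_0(h)\le\Psi_t(\mathcal E_t(h))$ for all $h\in\mathcal H$ and $t\in[N]$.

Each *conversion curve* $\Psi_t:[0,\infty)\to[0,\infty)$ is nondecreasing and satisfies
$$\Psi_t(ax)\ge a\Psi_t(x)\quad(0\le a\le1),\qquad \Psi_t(1/2)\ge1 .$$
The first condition holds for every concave curve. The model of [4] is the case $\Psi_t(x)=C_\rho x^{1/\rho_t}$ with $C_\rho\ge2$ and $1\le\rho_t\le\infty$, which is the range of their minimax theorem.

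Let $\mathcal M(\Psi_1,\dots,\Psi_N)$ be the set of tuples $(P_0,\dots,P_N)$ satisfying (A1)–(A3). The oracle and adaptive minimax risks are
$$\mathfrak R_{\rm or}=\inf_{\hat h}\sup_{\mathcal M(\Psi_1,\dots,\Psi_N)}\mathbb E\,\mathcal E_0(\hat h),\qquad
\mathfrak R_{\rm ad}=\inf_{\hat h}\max_{\pi}\sup_{\mathcal M(\Psi_{\pi(1)},\dots,\Psi_{\pi(N)})}\mathbb E\,\mathcal E_0(\hat h).$$
Here $\pi$ ranges over permutations of $[N]$, and $\hat h$ over all learners, including randomized and improper ones.

We write $\lesssim$ for inequality up to a constant depending only on $(\beta,B)$. The symbols $\lessapprox$ and $\approx$ also allow a fixed power of $L$.

### 2.2 The rate

Let $\delta(m)=(d/m)^{1/(2-\beta)}$ be the usual rate from $m$ observations, with $\delta(0)=\infty$. For a budget function $f$, define
$$\epsilon[f]=\min\Big\{1,\ \delta(n_0),\ \min_{\emptyset\ne A\subseteq[N]}\ \max_{t\in A}\Psi_t\big(f(|A|)\big)\Big\}.$$
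For transfer exponents $\rho_{(1)}\le\dots\le\rho_{(N)}$ and $f\le1$, the last entry equals $C_\rho\min_k f(k)^{1/\rho_{(k)}}$. The oracle rate of [4] takes the form
$$\mathfrak R_{\rm or}\approx\epsilon[\varphi_{\rm or}],\qquad \varphi_{\rm or}(k)=\delta(nk). \tag{1}$$
Section 6 verifies (1) in our generality.

We now define the adaptive budget. For $\beta>0$ put
$$s=\frac{1-\beta}{\beta},\qquad N_c=d\,n^{2s}.$$
Let $v:[0,\infty)\to\mathbb R$ be the continuous function that is affine on $[0,1+s]$ and on each interval $[j+s,j+1+s]$, $j\ge1$, and satisfies
$$v(0)=1,\qquad v(j+s)=\tfrac12v(j)\quad(j=1,2,\dots). \tag{2}$$
Set $w_j=v(j)/2$. Lemma 6 shows that $v$ exists and is unique, and computes it by a linear recursion. In particular,
$$w_1=\frac{1-\beta}{2-\beta},\qquad\text{and}\qquad w_j=\frac{(1-\beta)^j}{2-\beta}\ \text{ when }\beta\ge\tfrac12 .$$
For $\beta=0$, put $N_c=dn^s=\infty$; the function $v$ is then not needed.

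For real $k\in[1,N]$, let $M(k)=\min\{N,\max\{k,k^2/d\}\}$ and
$$\varphi(k)=\begin{cases}\dfrac{M(k)}{k}\,\delta\big(nM(k)\big), & M(k)\le N_c,\\[3mm]
\dfrac1n\min\Big\{1,\ \min\limits_{1\le j\le n}\Big(\dfrac{dn^s}{k}\Big(\dfrac N{N_c}\Big)^{w_j}\Big)^{1/j}\Big\}, & M(k)>N_c .\end{cases} \tag{3}$$
The second case occurs exactly when $N>N_c$ and $k>dn^s$.

**Theorem 1 (optimal adaptive rate).** For all $\mathcal H,\beta,B,N,n,n_0$ and $\Psi_1,\dots,\Psi_N$ as above,
$$c\,L^{-3}\,\epsilon[\varphi]\ \le\ \mathfrak R_{\rm ad}\ \le\ C\,L^{10}\,\epsilon[\varphi].$$
The constant $c>0$ is absolute, and $C$ depends only on $(\beta,B)$. The upper bound is attained by a proper learner that does not use $\beta$, $B$ or the curves.

The simplest instance is the *$k$-good profile*. In it, $k$ sources have $\Psi_t(x)=2x$ (exponent 1) and the others have $\Psi_t\equiv2$ (exponent $\infty$). The adaptive rate is then $\min\{1,\delta(n_0),\varphi(k)\}$, and $\varphi$ has four regimes.

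| Number of good sources | $\varphi(k)$ | Regime |
|---|---|---|
| $k\le d$ | $(d/(nk))^{1/(2-\beta)}$ | oracle rate |
| $d<k\le\min\{dn^s,\sqrt{dN}\}$ | $n^{-1/(2-\beta)}(d/k)^{\beta/(2-\beta)}$ | independent of $N$ |
| $dn^s<k<\sqrt{dN}$ | second line of (3) | hierarchy of decoys |
| $k\ge\sqrt{dN}$ | $(N/k)(d/(nN))^{1/(2-\beta)}$ | rate of pooling |

For $\beta=1$, every row reduces to $d/(nk)$.

### 2.3 The learner

For $g,h\in\mathcal H$ and $t\ge0$, let $K_t(g,h)$ be the number of points of sample $t$ on which $g$ and $h$ disagree. Let $S_t(g,h)$ be the number of mistakes of $h$ on that sample minus the number of mistakes of $g$. A set in a subscript denotes summation, so $K_A=\sum_{t\in A}K_t$.

Let $D=C_0dL^2$, where $C_0$ is an absolute constant fixed in Section 4.1. Say that *$g$ beats $h$ on $A$* if
$$S_A(g,h)>\sqrt{D\,K_A(g,h)} .$$
The *test sets* of the pair $(g,h)$ are:

- the target alone, $A=\{0\}$;
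- every $A\subseteq[N]$ with $|A|\le d$;
- the level sets $\{t\in[N]:K_t(g,h)\ge j\}$, for $j=0,1,\dots,n$.

Call $h$ *unbeaten* if no $g$ beats it on any test set of $(g,h)$. **The learner $\hat h$ returns an unbeaten classifier.** If there is none, it returns an empirical risk minimizer of the target sample.

**Theorem 2.** Under (A1) and (A2), with probability at least $1-e^{-L}$:

(i) $\mathcal E_0(\hat h)\lesssim L^2\delta(n_0)$;

(ii) for every $k\in[N]$, the $k$-th largest of $\mathcal E_1(\hat h),\dots,\mathcal E_N(\hat h)$ is $\lesssim L^{10}\varphi(k)$.

Part (i) holds for arbitrary source distributions, provided $P_0$ satisfies (A2) at its own minimizer.

The last assertion is target safety in the sense of [2].

### 2.4 Consequences

**Corollary 3 (price of adaptation).** Let $n_0\le dn$ and $\bar N=\max\{1,N/d\}$. Then
$$\bar N^{\frac{1-\beta}{2(2-\beta)}}\ \lessapprox\ \sup_{\Psi_1,\dots,\Psi_N}\frac{\mathfrak R_{\rm ad}}{\mathfrak R_{\rm or}}\ \lessapprox\ \bar N^{\frac{1-\beta}{2-\beta}} .$$
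The lower bound is witnessed by a $k$-good profile, and it is the exact order when $N\le N_c$. In particular, for fixed $\beta<1$, the price is polylogarithmic in $T$ if and only if $\bar N$ is.

**Corollary 4 (sharp no-free-lunch threshold).** Fix $\mathcal H$, $\beta\in(0,1)$, $B$, $n$, $n_0$ and $\kappa\in(0,1]$. Take the $\lceil N^\kappa\rceil$-good profile and let $N\to\infty$. Then $\mathfrak R_{\rm or}=N^{-\kappa/(2-\beta)+o(1)}$, and:

- if $\kappa>w_n$, then $\mathfrak R_{\rm ad}=N^{-\max_{j\le n}(\kappa-w_j)/j+o(1)}$;
- if $\kappa\le w_n$, then $\mathfrak R_{\rm ad}\ge c\min\{1,\delta(n_0)\}$ for all large $N$, where $c=c(\beta,n,d)>0$.

For unequal source sizes $n_t\ge1$, put $T=\sum_{t\ge0}n_t$. Sample sizes are visible to the learner, so we permute curves only among sources of comparable size. Put two sources in the same *group* if their sizes are equal or lie in the same interval $(2^iL,2^{i+1}L]$, $i\ge0$. Define $\mathfrak R_{\rm ad}$ using permutations within groups.

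**Corollary 5 (unequal sizes).** Let $\epsilon_g$ be $\epsilon[\varphi]$ computed for the sources of group $g$ alone, with $n$ equal to their smallest size. Then $\mathfrak R_{\rm ad}\approx\min_g\epsilon_g$.

## 3. Properties of the rate

Call $[0,1+s]$ piece 1, and call $[i-1+s,i+s]$ piece $i$ for $i\ge2$. Let $-b_i$ be the slope of $v$ on piece $i$.

**Lemma 6.**

(a) For $\beta>0$, the function $v$ exists and is unique. It is convex, nonincreasing and nonnegative, and $b_1=1/(1+2s)$. If $\beta<1$, it is positive and strictly decreasing. The formulas for $w_j$ in Section 2.2 hold.

(b) $\varphi(k)$ is nonincreasing and $k\varphi(k)$ is nondecreasing. In particular, $\varphi(k)\ge1/(nk)$.

(c) $\varphi(k)\le(N/k)\,\delta(nN)$, with equality when $k\ge\sqrt{dN}$.

*Proof.* (a) Equation (2) at $j=1$ is equivalent to $b_1=1/(1+2s)$, which gives $w_1$. Taking differences, the remaining equations are equivalent to
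$$b_i=\frac12\int_{i-1}^i(-v')\qquad(i\ge2).$$
If $s\le1$, this reads $2b_i=sb_{i-1}+(1-s)b_i$, that is, $b_i=(1-\beta)b_{i-1}$.

If $s>1$, the integral involves only pieces $1,\dots,i-1$, so it determines $b_i$, and $b_2=b_1/2$. If $b_1\ge\dots\ge b_i>0$ with $i\ge2$, then $-v'$ is positive and nonincreasing on $[i-1,i+1]$. Hence $0<b_{i+1}\le b_i$.

In both cases $v$ is convex and nonincreasing, and it is strictly decreasing if $\beta<1$. The inequality $v(j)/2=v(j+s)\le v(j)$ gives $v\ge0$, with strict inequality if $\beta<1$. Equation (2) also forces $v(\infty)=0$. So for $s\le1$ we have $w_j=\sum_{i>j}b_i=(1-\beta)^j/(2-\beta)$.

For the remaining parts, when $\beta>0$, write $R=N/N_c$. Since $1+2s=(2-\beta)/\beta$,
$$\delta(nN_c)=n^{-1/\beta},\qquad n\,\delta(nN)^\beta=R^{-1/(1+2s)},\qquad \frac{nN}{k}\,\delta(nN)=\frac{dn^s}{k}R^{w_1}. \tag{4}$$

(b) If $N>N_c$, both lines of (3) equal $1/n$ at $k=dn^s$. Thus $\varphi$ is continuous. It is piecewise a power of $k$ with exponent in $[-1,0]$. Finally, $\varphi(1)=\delta(n)\ge1/n$.

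(c) In the first case of (3), $M\delta(nM)$ is nondecreasing in $M$, and $M(k)=N$ for $k\ge\sqrt{dN}$. In the second case, the term $j=1$ gives the inequality by (4).

For equality in the second case, let $\zeta=\sqrt{dN}/k\le1$. Convexity gives $v(j)\ge1-j/(1+2s)$. So the $j$-th term satisfies
$$(\zeta R^{w_j-1/2})^{1/j}\ge\zeta R^{-1/(2+4s)} .$$
The right side is the first term, and it is at most 1. ∎

## 4. The upper bound

### 4.1 A good event

Let $\bar P=T^{-1}\sum_{t\ge0}n_tP_t$. By Haussler's bound [7], there is a set $\mathcal N\subseteq\mathcal H$ with
$$|\mathcal N|\le e(d+1)(2eT)^d\le e^{2dL}$$
such that every $h\in\mathcal H$ has some $f\in\mathcal N$ with $\bar P(h\ne f)\le1/T$. This net is used only in the analysis. Put $q=\lceil C_1dL\rceil$ for a large absolute constant $C_1$.

**(E1)** Any $h,f\in\mathcal H$ with $\bar P(h\ne f)\le1/T$ disagree on at most $q$ sample points.

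To bound the probability that (E1) fails, draw an independent copy of the whole sample. By Markov's inequality, a fixed set of $\bar P$-measure at most $1/T$ contains at most one copied point with probability at least $1/2$.

Now swap each point with its copy independently with probability $1/2$. Suppose a set can end up with more than $q$ original points and at most one copied point. Then it separates some number $m\ge q$ of the pairs, and this outcome has probability at most $(m+1)2^{-m}\le(q+1)2^{-q}$. By Sauer's lemma, the disagreement sets have at most $(2T+1)^{2d}$ traces on the double sample. So (E1) fails with probability at most
$$2(2T+1)^{2d}(q+1)2^{-q}\le e^{-L}/2 .$$

For $f\in\mathcal N$, abbreviate $K_t=K_t(h^*,f)$ and $S_t=S_t(h^*,f)$, and set
$$\lambda_t=\mathbb EK_t,\quad x_t=\mathbb ES_t=n_t\mathcal E_t(f),\quad \gamma_t=x_t/\lambda_t\in[0,1],\quad \ell_t=\min\{1,\lambda_t\},\quad G_t=\gamma_tK_t ,$$
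with $\gamma_t=0$ if $\lambda_t=0$.

Let $u=C_2dL^2\ge2qL$ for a large absolute constant $C_2$, and **set $D=9u$**. We claim that with probability at least $1-e^{-L}/2$ the following hold for every $f\in\mathcal N$.

**(E2)** $|S_A-G_A|\le\sqrt{uK_A}$ for $A=\{0\}$, and for every $A\subseteq[N]$ that differs in at most $q$ elements from $\emptyset$ or from a level set $\{t\in[N]:K_t\ge j\}$.

**(E3)** $K_A\le2\lambda_A+u$ and $G_A\ge x_A/2-u$ for $A=\{0\}$, for $A=[N]$, and for every $A\subseteq[N]$ with $|A|\le d$.

**(E4)** At most $2u$ sources have both $\lambda_t\ge8L$ and $K_t<\lambda_t/2$. Also, $\sum_{t\in[N]}(K_t-2\lambda_t-L)_+\le2u$.

**(E5)** For $1\le j\le n$, the set $A_j=\{t\in[N]:K_t\ge j\}$ satisfies
$$K_{A_j}\le16\sum_{t\in[N]}\lambda_t\ell_t^{j-1}+u,\qquad G_{A_j}\ge\tfrac12(6j)^{-j}\sum_{t\in[N]}x_t\ell_t^{j-1}-u .$$

*Proof of the claim.* Given all the $K_t$, each $S_t$ is a sum of $K_t$ independent signs of mean $\gamma_t$, independently over $t$. By Hoeffding's inequality, each instance of (E2) fails with conditional probability at most $2e^{-u/2}$. There are at most $1+(n+2)(N+1)^q$ instances.

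For the other events we use the following form of Markov's inequality: if $\mathbb Ee^W\le e^a$, then $\mathbb P(W>a+u)\le e^{-u}$. For a sum $W$ of independent $[0,1]$-valued variables,
$$\mathbb Ee^{W}\le e^{2\mathbb EW},\qquad \mathbb Ee^{-W}\le e^{-\mathbb EW/2}. \tag{5}$$
This handles (E3).

For (E4), Chernoff's bound gives $\mathbb P(K_t<\lambda_t/2)\le e^{-\lambda_t/8}\le e^{-L}$ when $\lambda_t\ge8L$. Apply (5) to the number of such sources, using $Ne^{-L}\le1$. For the second part, (5) gives $\mathbb Ee^{(K_t-2\lambda_t-L)_+}\le1+e^{-L}$.

For the first part of (E5), we have
$$\mathbb E\exp(K_t\mathbf 1\{K_t\ge j\})\le\exp(16\lambda_t\ell_t^{j-1}).$$
When $\lambda_t>1$ this follows from (5). When $\lambda_t\le1$, the bound $\mathbb P(K_t=i)\le\lambda_t^i/i!$ shows that the left side is at most $1+e^e\lambda_t^j$.

For the second part, let $r=\max\{1,\lfloor\lambda_t/j\rfloor\}$, so that $rj\le\max\{j,\lambda_t\}\le n$. In sample $t$, form $r$ disjoint blocks, each made of $j$ disjoint cells of size $\lfloor n/(rj)\rfloor\ge n/(2rj)$. A cell contains a disagreement point with probability at least $1-e^{-\lambda_t/(2rj)}\ge\ell_t/(3j)$.

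Let $Z_t$ count the blocks in which every cell contains such a point. Then $K_t\mathbf 1\{K_t\ge j\}\ge Z_t$. Since $r\ge\max\{1,\lambda_t\}/(2j)$, we have $\mathbb EZ_t\ge(6j)^{-j}\lambda_t\ell_t^{j-1}$. Apply (5) to $\sum_t\gamma_tZ_t$.

The logarithm of the total number of events, over all $f\in\mathcal N$, is $O(dL^2)$. A union bound proves the claim when $C_2$ is large. ∎

For the rest of Section 4, assume (E1)–(E5).

### 4.2 What the tests imply

Fix $h\in\mathcal H$ and its net point $f$. Write $\tilde K_t=K_t(h^*,h)$ and $\tilde S_t=S_t(h^*,h)$. Quantities without a tilde refer to $f$. By (E1),
$$\sum_t|\tilde K_t-K_t|\le q,\qquad\sum_t|\tilde S_t-S_t|\le q . \tag{6}$$
Hence (E2) applies to every test set $A$ of the pair $(h^*,h)$.

**The classifier $h^*$ is unbeaten.** If $h$ beats $h^*$ on $A$, then $-\tilde S_A>3\sqrt{u\tilde K_A}$, which forces $\tilde K_A>u\ge q$. Since $G_A\ge0$, (E2) and (6) then give
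$$-\tilde S_A\le q+\sqrt{u(\tilde K_A+q)}\le3\sqrt{u\tilde K_A},$$
a contradiction. The learner therefore returns an unbeaten classifier.

**If $h^*$ does not beat $h$ on a test set $A$, then**
$$G_A\le7\sqrt{uK_A}. \tag{7}$$
If $K_A\le u$, this follows from $G_A\le K_A$. Otherwise, it follows from
$$G_A\le\tilde S_A+q+\sqrt{uK_A}\le3\sqrt{u(K_A+q)}+q+\sqrt{uK_A}.$$

### 4.3 The excess risks of an unbeaten classifier

Let $h$ be unbeaten, and let $x_{(1)}\ge\dots\ge x_{(N)}$ be the ordered values $x_t$, $t\in[N]$, of its net point. We prove that
$$x_{(k)}\lesssim L^{10}\,n\varphi(k)\qquad(k\in[N]). \tag{8}$$

**Step 1: small sets and pooling.** Let $A$ be one of the sets in (E3). Combining (7), (E3) and $x_A\le\lambda_A$ gives
$$x_A^2\lesssim u\,\lambda_A . \tag{9}$$
By (A2) and Jensen's inequality, $\lambda_A\le B\,n_A^{1-\beta}x_A^\beta$, where $n_A=\sum_{t\in A}n_t$. Hence, whenever $n_A>0$,
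$$x_A/n_A\lesssim L^2\delta(n_A). \tag{10}$$

For $k\le d$, apply (10) to the $k$ sources with the largest $x_t$. This gives $x_{(k)}\lesssim L^2n\varphi(k)$. For $d<k\le8u$, Lemma 6(b) gives
$$x_{(k)}\le x_{(d)}\lesssim L^2n\varphi(d)\lesssim L^4n\varphi(k).$$
Taking $A=[N]$ gives $x_{(k)}\lesssim L^2n(N/k)\delta(nN)$, which proves (8) when $M(k)=N\le N_c$.

If $\beta=0$, the only remaining case is $M(k)=k^2/d$. There $\varphi(k)=\varphi(d)$, so (8) follows from $x_{(k)}\le x_{(d)}$.

From now on, let $\beta>0$ and $k>8u$. For a source with $\lambda_t>0$, assumption (A2) says that
$$\gamma_t\ge B^{-1/\beta}(\lambda_t/n)^s . \tag{11}$$

**Step 2: a high level set.** We show that $x=x_{(k)}$ satisfies
$$x\lesssim L^2\max\big\{1,\ (dn^s/k)^{1/(1+2s)}\big\}. \tag{12}$$

Consider the $k$ sources with the largest $x_t$. Apply (9) to the $d$ of them with the smallest $\lambda_t$. It follows that the other $k-d$ all have $\lambda_t\ge c_1x^2/L^2$, for a constant $c_1>0$. Put $j=\lfloor c_1x^2/(2L^2)\rfloor$, which is at most $n$. If $j<4L$, then $x\lesssim L^{3/2}$ and (12) holds. Otherwise, use the test set $A=\{t\in[N]:\tilde K_t\ge j\}$.

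By (E4) and (6), at least $k-d-2u-q\ge k/2$ of these $k$ sources satisfy $\tilde K_t=K_t\ge\lambda_t/2\ge j$. Each of them lies in $A$ and has $G_t\ge x/2$. Thus $G_A\ge kx/4$.

Next we bound $K_A$. If $t\in A$ and $\lambda_t\le j/8$, then $2\lambda_t+L\le j/2$, so $\tilde K_t\le2(\tilde K_t-2\lambda_t-L)$. By (E4) and (6), these sources contribute at most $4u+3q\le7u$ to $K_A$. Every other $t\in A$ has $\gamma_t\gtrsim(j/n)^s$ by (11). Therefore
$$K_A\lesssim u+(n/j)^sG_A .$$
Now (7) gives $G_A\lesssim u(n/j)^s$. Since $j\gtrsim x^2/L^2$, we obtain $kx^{1+2s}\lesssim L^{2+2s}dn^s$, which implies (12).

If $M(k)=k^2/d\le N_c$, then $n\varphi(k)=(dn^s/k)^{1/(1+2s)}\ge1$. So (12) proves (8) in this case.

**Step 3: the low level sets.** It remains to treat $R=N/N_c>1$ and $k>dn^s$. Put $J=\min\{n,\lfloor L\rfloor\}$. With sums over the sources that have $\lambda_t>0$, define
$$m(y)=\sum_t\lambda_t\ell_t^{\,y-1},\qquad F(y)=\log\Big(1+\frac{m(y)}{N_c}\Big),\qquad U_j=\sum_tx_t\ell_t^{\,j-1}.$$
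Here $m(j)$ measures the noise in the $j$-th level set and $U_j$ measures its signal. The function $F$ is convex, being the logarithm of a sum of exponentials.

Fix $1\le j\le J$ and let $A=\{t\in[N]:\tilde K_t\ge j\}$. By (6), the set $A\triangle A_j$ has at most $q$ elements, and each satisfies $K_t\le j+|K_t-\tilde K_t|$. Hence $K_{A\triangle A_j}\le q(j+1)\le u$, and (7) gives
$$G_{A_j}\le u+7\sqrt{u(K_{A_j}+u)} .$$
By (E5), and because $u\lesssim L^2N_c$,
$$U_j\lesssim(6j)^j\sqrt{u\,(m(j)+u)}\lesssim(6j)^jL^2\,dn^s\,e^{F(j)/2}.$$

The noise condition forces signal: by (11), $m(j+s)\le B^{1/\beta}n^sU_j$. Also, (10), (A2) and (4) give
$$m(0)\le N+\lambda_{[N]}\lesssim N+L^2Nn\,\delta(nN)^\beta\lesssim L^2N .$$
Let $\eta=\log(CL^3)$, with $C=C(\beta,B)$ large enough. Then for $1\le j\le J$,
$$U_j\le dn^se^{\,j\eta+F(j)/2},\qquad F(j+s)\le\tfrac12F(j)+j\eta,\qquad F(0)\le\log R+\eta . \tag{13}$$

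We now compare $F$ with $v$ by a maximum principle. On $[0,J+s]$, let
$$\Delta(y)=F(y)-\eta(1+2y)-v(y)\log R .$$
By (2) and (13), $\Delta(0)\le0$ and $\Delta(j+s)\le\Delta(j)/2$ for $1\le j\le J$. The function $\Delta$ is convex on each piece, so its maximum $\Delta^*$ is attained at $0$ or at some $j+s$. If $\Delta^*>0$, then for that $j$,
$$\Delta^*=\Delta(j+s)\le\Delta(j)/2\le\Delta^*/2,$$
which is impossible. Hence $\Delta\le0$, and (13) yields
$$U_j\le e^{5j\eta/2}\,dn^sR^{w_j}.$$

Since $\lambda_t\ge x_t$, we also have $U_j\ge k\min\{1,x_{(k)}\}^j$. Therefore
$$\min\{1,x_{(k)}\}\lesssim L^8\big(dn^sR^{w_j}/k\big)^{1/j}\qquad(1\le j\le J).$$
The same inequality holds for $J<j\le n$, because then $j>L$ and the last factor is at least $N^{-1/L}\ge1/e$. Finally, (12) gives $x_{(k)}\lesssim L^2\min\{1,x_{(k)}\}$. This proves (8).

### 4.4 Proof of Theorem 2 and of the upper bound in Theorem 1

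The choice of the net point gives $\sum_{t\ge0}n_t|\mathcal E_t(h)-\mathcal E_t(f)|\le1$. So fewer than $k/2$ sources have $n\mathcal E_t(h)>x_t+2/k$. By (8) and Lemma 6(b), the $k$-th largest value of $n\mathcal E_t(h)$ is therefore at most
$$x_{(\lceil k/2\rceil)}+2/k\lesssim L^{10}n\varphi(k).$$
This proves (ii), in fact for every unbeaten $h$.

Part (i) is vacuous if $n_0=0$. Otherwise it follows from (10) with $A=\{0\}$, together with $1/n_0\le\delta(n_0)$. The learner's output is never beaten on $\{0\}$, even when it falls back on target empirical risk minimization. The argument for (i) uses only (E1) and the case $A=\{0\}$ of (E2) and (E3), so it needs no assumption on the source distributions. This proves Theorem 2.

Now assume (A3), in any order of the curves. By (ii), every nonempty $A\subseteq[N]$ contains a source $t$ with $\mathcal E_t(\hat h)\le CL^{10}\varphi(|A|)$. For this source,
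$$\mathcal E_0(\hat h)\le\Psi_t\big(CL^{10}\varphi(|A|)\big)\le CL^{10}\,\Psi_t(\varphi(|A|)).$$
With (i), this gives $\mathcal E_0(\hat h)\lesssim L^{10}\epsilon[\varphi]$ on the good event. The complement contributes at most $1/T$ to the expectation. We have $1/T\le\epsilon[\varphi]$, by Lemma 6(b) and the bound $\Psi_t(x)\ge\min\{1,2x\}$. ∎

## 5. The lower bound

### 5.1 Reduction to an information bound

A *type* is a pair $(p,\gamma)\in[0,1]^2$ whose *strength* $\mu=p\gamma$ satisfies $p\le\mu^\beta$. The *noisiest type of strength $\mu$* is $(\mu^\beta,\mu^{1-\beta})$.

Let $Q_{p,\gamma}$ be the law of $n$ independent copies of a variable $\xi$ with
$$\mathbb P(\xi=0)=1-p,\qquad\mathbb P(\xi=\pm1)=p(1\pm\gamma)/2 .$$
For a finitely supported finite measure $\nu$ on types, define
$$Q_\nu=\int Q_{p,\gamma}\,d\nu,\qquad Q^0_\nu=\int Q_{p,0}\,d\nu,\qquad I(\nu)=\sum_{\omega\in\{0,\pm1\}^n}Q_\nu(\omega)\log\frac{Q_\nu(\omega)}{Q^0_\nu(\omega)} .$$
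Then $I(a\nu)=aI(\nu)$, and $I$ is subadditive by the log-sum inequality. Since $\mathrm{KL}\le\chi^2$, mass $M$ on a single type has $I\le Mnp\gamma^2$. For a noisiest type, this bound equals $Mn\mu^{2-\beta}$.

**Lemma 7.** Let $\nu$ have total mass $N$ and $I(\nu)\le d/32$. Let $\epsilon\in(0,1]$ satisfy $n_0\epsilon^{2-\beta}\le d/32$. Draw $N$ types independently from $\nu/N$, with strengths $\mu_1,\dots,\mu_N$. Suppose that, with probability at least $7/8$, some permutation $\pi$ satisfies $\Psi_{\pi(t)}(\mu_t)\ge\epsilon$ for all $t$. Then $\mathfrak R_{\rm ad}\ge\epsilon/16$.

*Proof.* Let $d'=\max\{1,d-1\}\ge d/2$. There are points $z_0,\dots,z_{d'}$ and a label $y_0$ such that, for each $\sigma\in\{\pm1\}^{d'}$, some $h_\sigma\in\mathcal H$ has $h_\sigma(z_0)=y_0$ and $h_\sigma(z_i)=\sigma_i$ for all $i\ge1$. For $d\ge2$, use a shattered set. For $d=1$, among any three distinct classifiers there are two that agree at some point.

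Given $\sigma$ and a type, generate one observation as follows. Independently draw $\xi$, a uniform index $i\in[d']$, and a fair coin. If $\xi\ne0$ and the coin shows heads, output $(z_i,\xi\sigma_i)$. Otherwise output $(z_0,y_0)$. The classifier $h_\sigma$ is Bayes optimal for this law.

Draw $\sigma$ uniformly, and independently draw the source types from $\nu/N$. Give the target the noisiest type of strength $\mu_0=\epsilon$. Let $\Omega$ be the event that the permutation $\pi$ exists.

We check that on $\Omega$ the laws satisfy (A1)–(A3) in the order $\pi$, with $h^*=h_\sigma$. If $h(z_0)\ne y_0$, then $\mathcal E_t(h)\ge1/2$ for all $t$, so (A2) and (A3) hold trivially. Otherwise, let $\alpha$ be the fraction of indices $i$ with $h(z_i)\ne\sigma_i$. Then
$$P_t(h\ne h_\sigma)=\alpha p_t/2,\qquad\mathcal E_t(h)=\alpha\mu_t/2 .$$
So (A2) follows from $p_t\le\mu_t^\beta$, and (A3) follows from $\alpha\epsilon/2\le\Psi_{\pi(t)}(\alpha\mu_t/2)$.

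Replacing every $\gamma$ by 0 gives a law for the data that does not depend on $\sigma$. By data processing, the divergence of the law of the data given $\sigma$ from this reference law is at most $I(\nu)+n_0\epsilon^{2-\beta}\le d'/8$. So the mutual information between $\sigma$ and the data is at most $d'/8$.

For any learner, let $e_i=\mathbb P(\hat h(z_i)\ne\sigma_i)$. The $\sigma_i$ are independent, so the inequalities of Fano and Pinsker give
$$\sum_i2(\tfrac12-e_i)^2\le d'/8 .$$
Thus the fraction $\hat\alpha$ of wrongly predicted signs has mean at least $1/4$, and $\mathbb E[\hat\alpha\mathbf 1_\Omega]\ge1/8$. Since $\mathcal E_0(\hat h)\ge\hat\alpha\epsilon/2$, the lemma follows. ∎

### 5.2 Hiding $k$ good sources

Let $\bar\varphi=\min\{1,\varphi\}$. It has the monotonicity properties in Lemma 6(b). Recall that $J=\min\{n,\lfloor L\rfloor\}$.

**Lemma 8.** For each $k\in[1,N]$ there is a measure $\nu_k$ on types such that:

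1. its total mass is at most $(J+1)N$;
2. it gives mass at least $k$ to types of strength at least $\bar\varphi(k)$;
3. every type in its support has strength at least $\bar\varphi(N)$;
4. $I(\nu_k)\le CJ^2d$, with $C$ absolute.

*Proof.* For property 3 we use $\varphi(N)\le\delta(nN)$, from Lemma 6(c).

**Case 1: $k\le d$.** Put mass $k$ on the noisiest type of strength $\bar\varphi(k)$. Then $I\le kn\,\delta(nk)^{2-\beta}=d$.

**Case 2: $k>d$ and $M=M(k)\le N_c$.** Here $k\le M\le k^2/d$. Let $(p,\gamma_0)$ be the noisiest type of strength $\delta(nM)$, and let $\gamma_1=(M/k)\gamma_0$. We have $np\ge1$, by (4) if $\beta>0$ and trivially if $\beta=0$. Moreover,
$$np\gamma_0^2=d/M,\qquad np\gamma_1^2=Md/k^2\le1 .$$
So $\gamma_1\le1$, and $(p,\gamma_1)$ is a type of strength $\varphi(k)$.

Put mass $M$ on $(p,\gamma_0)$ and mass $k$ on $(p,\gamma_1)$. Let $\gamma,\gamma'$ be independent draws of the second coordinate from the normalized measure, so that $\mathbb E\gamma=2M\gamma_0/(M+k)$. Using $\mathrm{KL}\le\chi^2$ and $e^y-1\le2y$ on $[0,1]$,
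$$I(\nu_k)\le(M+k)\big(\mathbb E(1+p\gamma\gamma')^n-1\big)\le2(M+k)\,np\,(\mathbb E\gamma)^2\le8d .$$

**Case 3: $R=N/N_c>1$ and $k>dn^s$.** Every decoy source carries some signal, because of (A2), and that signal must itself be concealed. We therefore use one generation of decoys for each of the first $J$ pieces of $v$.

For $1\le i\le J$, let $a_i-b_iy$ be the affine function that agrees with $v$ on piece $i$. By convexity, $a_i-b_iy\le v(y)$ for all $y\ge0$. In particular, $a_i\le1$. Generation $i$ has
$$\text{mass }M_i=N_cR^{a_i}\le N,\qquad p_i=R^{-b_i}/n,\qquad\gamma_i=p_i^{\,s}.$$
This is the noisiest type of strength $p_i^{1/\beta}$. Since $b_i\le1/(1+2s)$, identity (4) shows that this strength is at least $\delta(nN)$. Add mass $k$ on the noiseless type $(\varphi(k),1)$. Properties 1–3 hold, and every type used has $p\le1/n$.

Let $K$ be the number of nonzero coordinates of $\omega$, and define
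$$V_j=\int Q_{p,\gamma}(K=j)\,d\nu_k,\qquad W_j=\int\gamma\,Q_{p,\gamma}(K=j)\,d\nu_k .$$
Conditioning on the positions of the nonzero coordinates gives $I(\nu_k)=\sum_{j=1}^nV_jD_j$. Here $D_j$ is the divergence from the uniform law of $j$ signs that are independent with mean $\gamma$ given $\gamma$, where $\gamma$ follows its posterior given $K=j$. This posterior has mean $W_j/V_j$. Clearly $D_j\le j$. With $\gamma,\gamma'$ independent posterior draws, we also have
$$D_j\le\mathbb E(1+\gamma\gamma')^j-1\le2^j(W_j/V_j)^2 . \tag{14}$$

Put $c_j=\binom nj n^{-j}\le1/j!$. For $p\le1/n$ and $1\le j\le n$,
$$c_j(np)^j/e\le Q_{p,\gamma}(K=j)\le c_j(np)^j .$$

Let $j\le J$. The point $j$ lies in one of the first $J$ pieces, and that generation alone gives
$$V_j\ge c_jN_cR^{v(j)}/e=c_jN_cR^{2w_j}/e .$$
On the other hand, by (2), *every* generation satisfies
$$M_i(np_i)^j\gamma_i=dn^sR^{a_i-b_i(j+s)}\le dn^sR^{v(j+s)}=dn^sR^{w_j}.$$
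By (3), the noiseless type obeys the same bound: $k(n\varphi(k))^j\le dn^sR^{w_j}$. Hence $W_j\le(J+1)c_j\,dn^sR^{w_j}$, and (14) gives
$$\sum_{j\le J}V_jD_j\le e(J+1)^2d\sum_{j\ge1}\frac{2^j}{j!}\le e^3(J+1)^2d .$$

Terms with $j>J$ occur only if $J=\lfloor L\rfloor$. In that case $N\le e^J\le4\,J!$, so these terms sum to at most
$$(J+1)N\sum_{j>J}\frac j{j!}\le\frac{2(J+1)N}{J!}\le8(J+1).$$
This proves property 4. ∎

### 5.3 Proof of the lower bound in Theorem 1

There are at most $2L$ powers of two in $[1,N]$. Sum the measures $\nu_k$ over these values of $k$, and multiply by $\theta=c_0L^{-3}$. By Lemma 8, for a small absolute constant $c_0$, the result has mass at most $N$ and information at most $d/64$.

Bring the mass up to $N$ using the noisiest type of strength $\bar\varphi(N)/64$. This adds at most $d/64$ to the information. The resulting measure $\nu$ has $I(\nu)\le d/32$.

Draw $N$ types from $\nu/N$, and order their strengths as $\mu_{(1)}\ge\dots\ge\mu_{(N)}$. Put $\tau=\theta/64^2$. We claim that, with probability at least $7/8$,
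$$\mu_{(k)}\ge\tau\bar\varphi(k)\qquad\text{for all }k\in[N]. \tag{15}$$

If $k>\theta N/64$, every strength is at least $\bar\varphi(N)/64\ge k\bar\varphi(k)/(64N)\ge\tau\bar\varphi(k)$.

Otherwise, choose a power of two $k'\in(32k/\theta,64k/\theta]$. Then $k'\le N$ and $\bar\varphi(k')\ge\tau\bar\varphi(k)$. The number of strengths that are at least $\bar\varphi(k')$ is binomial with mean at least $\theta k'\ge32k$. By Chernoff's bound, it is less than $k$ with probability at most $e^{-4k}$. Since $\sum_{k\ge1}e^{-4k}<1/8$, the claim follows.

It remains to assign the curves. Let $\epsilon_*=\epsilon[\varphi]$. By its definition, for each $k$, fewer than $k$ curves have $\Psi_t(\varphi(k))<\epsilon_*$. For $k=N,N-1,\dots,1$ in turn, choose an unused curve $\Psi^{(k)}$ with $\Psi^{(k)}(\varphi(k))\ge\epsilon_*$. This is possible because at least $N-k+1$ curves qualify and only $N-k$ have been used.

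Since $\Psi^{(k)}(1)\ge1\ge\epsilon_*$, we also have $\Psi^{(k)}(\bar\varphi(k))\ge\epsilon_*$. On the event (15), it follows that $\Psi^{(k)}(\mu_{(k)})\ge\tau\epsilon_*$ for all $k$. Finally, $n_0(\tau\epsilon_*)^{2-\beta}\le\tau d\le d/32$. Lemma 7 gives $\mathfrak R_{\rm ad}\ge\tau\epsilon_*/16$. This completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

**The oracle rate (1).** For the upper bound, run our learner on the target and the sources in the best set $A$. Apply Theorem 2 and Lemma 6(c) with $N=k=|A|$.

For the lower bound, order the curves as in Section 5.3, using $\varphi_{\rm or}$ in place of $\varphi$. Give the source with curve $\Psi^{(k)}$ the noisiest type of strength $\min\{1,\delta(nk)\}/(32L)$. The total information is at most $\sum_{k\le N}d/(32Lk)\le d/32$. The proof of Lemma 7, with these deterministic types and $\epsilon=\epsilon[\varphi_{\rm or}]/(32L)$, gives $\mathfrak R_{\rm or}\ge\epsilon/16$. ∎

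**Corollary 3.** Write $a=(1-\beta)/(2-\beta)$. For $k\le d$ we have $\varphi(k)=\varphi_{\rm or}(k)$, which settles the case $N\le d$. So let $N>d$.

For $k>d$, Lemma 6(c) gives $\varphi(k)/\varphi_{\rm or}(k)\le(N/k)^a\le\bar N^a$. If $N\le N_c$, this ratio equals $\min\{N/k,k/d\}^a\le\bar N^{a/2}$. The upper bounds follow from Theorem 1 and (1), since $\epsilon[Cf]\le C\epsilon[f]$ for $C\ge1$.

For the lower bound, take the $k$-good profile with $k=\lceil\sqrt{dN}\rceil$. We have
$$\varphi(k)\le\varphi(d)=\delta(nd)\le\min\{1,\delta(n_0)\}.$$
Hence $\mathfrak R_{\rm ad}\approx\varphi(k)$ and $\mathfrak R_{\rm or}\approx\varphi_{\rm or}(k)$. By Lemma 6(c), the ratio of these budgets is $(N/k)^a$, which has order $\bar N^{a/2}$. ∎

**Corollary 4.** The oracle rate follows from (1). For large $N$, the second line of (3) applies to $k=\lceil N^\kappa\rceil$. Theorem 1 then gives the case $\kappa>w_n$.

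Let $\kappa\le w_n$. The $w_j$ decrease, so $\varphi(k)$ is bounded below by a positive constant depending only on $(\beta,n,d)$. Since $J\le n$, there is a constant $\theta=\theta(n)\in(0,1]$ such that every measure $\theta\nu_{k'}$ has mass at most $N$ and information at most $d/32$.

Take $k'=32k/\theta$, which is at most $N$ for large $N$ because $\kappa<1$. Bring the mass of $\theta\nu_{k'}$ up to $N$ with the type $(0,0)$, which carries no information. With probability at least $1-e^{-4}$, at least $k$ draws have strength at least $\bar\varphi(k')\ge c_1(\beta,n,d)>0$. Assign the $k$ good curves to such draws, and apply Lemma 7 with $\epsilon=\min\{c_1,\delta(n_0)/32\}$. ∎

**Corollary 5.** There are at most $3L$ groups.

For the upper bound, truncate the samples in each group to the smallest size in that group. Run the tests in each group with $2L$ in place of $L$, and return a classifier that is unbeaten in every group, if one exists. With probability at least $1-3Le^{-2L}\ge1-1/T$, the good event holds in every group. Then $h^*$ is such a classifier, and Section 4.4 applies to the output in each group.

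For the lower bound, raise all sizes in each group to the largest size in that group. This can only help the learner. Use the prior of Section 5.3 independently in each group, with a common $\sigma$, dividing both $\theta$ and the strength of the added noisiest type by $3L$. The informations add over groups, and their sum is at most $d/32$.

To make (15) hold in all groups at once, choose $k'\in(32Lk/\theta,64Lk/\theta]$ when $k\le\theta N/(64L)$, where $N$ is now the size of the group. For larger $k$, use the lower bound on all strengths as before. Then (15) holds with $\tau=\theta/(3\cdot64^2L^2)$, and the total failure probability is at most $3L\sum_{k\ge1}e^{-4Lk}<1/8$. The proof of Lemma 7 now gives the claimed lower bound, with the largest size of each group in place of the smallest.

It remains to check that, for $n>L$, increasing $n$ by a factor of at most 2 changes $\varphi$ by a bounded factor. Restricting the inner minimum in (3) to $j\le L$ changes $\varphi$ by a factor of at most $e$. By (4), the restricted expression is continuous in real $n$. It is piecewise a power of $n$ with exponent in $[-1,0]$, because $0\le1-2w_j\le j/(1+2s)$. So $\varphi$ changes by a factor of at most $2e$. ∎

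## 7. Scope

We have not optimized the powers of $L$, and we make no claim that the learner is computationally efficient. Apart from target safety, the results assume a shared optimal classifier, as in [4, 6]. Theorem 2 also gives upper bounds for transfer exponents below 1, but the matching lower bound covers only exponents at least 1, as does the minimax theorem of [4].

## References

1. A. Chakraborty and S. Maity. The statistical cost of adaptation in multi-source transfer learning. arXiv:2605.09471, 2026.
2. A. Chen and Y. Feng. Reweighting for transfer classification: exact risk conversion and minimax adaptation. arXiv:2611.08876, 2026.
3. S. Hanneke and S. Kpotufe. On the value of target data in transfer learning. *Advances in Neural Information Processing Systems* 32, 2019.
4. S. Hanneke and S. Kpotufe. A no-free-lunch theorem for multitask learning. *Annals of Statistics* 50(6):3119–3143, 2022.
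5. S. Hanneke and S. Kpotufe. Help me help you: the aggregate value of source and target data in transfer learning. arXiv:2408.16189.
6. S. Hanneke and M. Xu. When more data doesn't help: limits of adaptation in multitask learning. arXiv:2601.20774, 2026.
7. D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *Journal of Combinatorial Theory, Series A* 69(2):217–232, 1995.
8. Yu. I. Ingster and I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, 2003.
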